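\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\We}{\mathrm{We}}
\renewcommand{\vec}[1]{\bm{#1}}
\allowdisplaybreaks

\title[Stability analysis for capillary jets with vorticity]{Stability analysis for capillary jets with vorticity: suppression of the Rayleigh--Plateau instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

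\begin{document}

\begin{abstract}
We prove that vorticity can suppress the capillary instability of an inviscid jet. If its Weber number satisfies $\We>2$, the jet with the Hagen--Poiseuille profile is nonlinearly stable under axisymmetric, swirl-free perturbations of all wavelengths: the surface stays uniformly close to the cylinder throughout the lifespan of the solution and cannot pinch off. The constants are independent of the period, no a priori bound on the solution is assumed, and the surface may overturn. This follows from a stability criterion for general nonincreasing vorticity functions, whose sharpness we also examine. Among all three-dimensional disturbances, the Hagen--Poiseuille jet has no growing mode if and only if $2\le\We\le2+\sqrt5$. Finally, we obtain orbitally stable steady waves of every wavelength beyond Rayleigh's limit.
\end{abstract}
\maketitle

\section{Introduction}

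It has been known since Plateau and Rayleigh \cite{Rayleigh} that a uniform cylindrical jet of an ideal liquid is unstable. Axisymmetric disturbances longer than the circumference lower the surface area and grow exponentially, which is the basic mechanism by which jets turn into drops (see \cite{EV} and references therein). The rigorous theory of the time-dependent problem is recent and has concentrated on irrotational jets. It includes local well-posedness \cite{HK,Yang} and invariant structures near the unstable cylinder \cite{SY}. Rigid rotation only enlarges the range of unstable wavelengths \cite{Hocking}. A jet which leaves a long pipe, however, has a parabolic velocity profile, and one would like to know whether this vorticity changes its fate.

Steady waves on irrotational jets were computed by Vanden-Broeck, Miloh and Spivack \cite{VMS}. Motivated by the vorticity created in a pipe, Erhardt, Wahl\'en and Weber \cite{EWW} constructed steady waves with general vorticity and swirl; see also \cite{OWW}. For the parabolic profile they found that, if the vorticity is strong enough, the dispersion relation has real roots at every wavelength, and that the two families of wave speeds are separated by a gap \cite[Section 5.2.2]{EWW}. Neutral axisymmetric waves on such jets appear earlier in the work of Leib and Goldstein \cite{LG}, and a stabilising effect of externally maintained shear on viscous columns was found in \cite{XD,RS}. These stability statements concern normal modes. We are not aware of any nonlinear stability theorem for a free jet beyond Rayleigh's limit.

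The first aim of this paper is to prove such a theorem. Consider a jet of density $\varrho$ and radius $d$ with a parabolic profile $U(r)$, and let
\[
\We=\frac{\varrho d\,(U(0)-U(d))^2}{\sigma},
\]
where $\sigma$ is the coefficient of surface tension. We show that for $\We>2$ every small axisymmetric perturbation without swirl remains small, uniformly in time and in the period. In particular, the jet cannot pinch off. For $\We<2$ there are growing modes. More generally, for nonincreasing vorticity functions, nonlinear stability follows if the dispersion function of \cite{EWW} is negative. The second aim is to decide what happens without axial symmetry. The parabolic jet turns out to have no growing mode of any kind precisely when
\[
2\le\We\le2+\sqrt5 .
\]
The third aim is to prove orbital stability for waves constructed in \cite{EWW}, including waves of every length exceeding the circumference.

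We use the energy--Casimir method of Arnold \cite{Arnold}, which was carried over to free surfaces in \cite{LMR,CSS}. For water waves, energy methods usually give \emph{conditional} stability, which holds as long as the surface is a graph that stays bounded in a norm not controlled by the energy \cite{Mielke,Buffoni,GW}. Such a hypothesis would exclude by assumption the singular behaviour that we wish to rule out. We remove it by writing the kinetic energy in dual form and testing it with a velocity field supported below a Lipschitz envelope of the surface. The envelope is the Yosida transform, which has been used for static free boundary problems, for instance in \cite{FFLM}.

The paper is organised as follows. Section~\ref{sec:problem} contains the equations and their conserved quantities. In Section~\ref{sec:prelim} we recall the trivial solutions and the dispersion function, and rewrite the energy--Casimir functional. Section~\ref{sec:nonlinear} is devoted to nonlinear stability; its main result is Theorem~\ref{thm:main}. In Section~\ref{sec:conditions} we study the linearised three-dimensional problem in a Pontryagin space. This leads to a converse of the stability criterion (Theorem~\ref{thm:sharp}) and to the thresholds for the parabolic profile (Theorem~\ref{thm:HP}). Section~\ref{sec:waves} treats the bifurcating waves; see Theorem~\ref{thm:waves}.

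Our nonlinear estimates hold on the whole interval of existence of a smooth solution, but we do not prove that this interval is infinite. Singularities at small scales, such as the closing of a tiny fold, are not excluded. Moreover, the instability results and all results on perturbations with swirl or without axial symmetry are linear.

\section{The problem and its governing equations}\label{sec:problem}

We choose units in which the density and the radius of the undisturbed jet equal $1$. The velocity $\vec u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:euler}
\vec u_t+(\vec u\cdot\nabla)\vec u=-\nabla p,\qquad\nabla\cdot\vec u=0
\end{equation}
in the fluid. The free surface moves with the fluid, and on it $p=-\sigma\kappa$. Here $\sigma>0$, and the mean curvature $\kappa$ is normalised to be $-1$ on the unit cylinder. We use cylindrical coordinates $(r,\vartheta,z)$.

Except in Section~\ref{sec:conditions}, all flows are axisymmetric, without swirl and $L$-periodic in $z$. The free surface is then generated by an embedded curve $S$ in the half-plane $r>0$, with an arc length parametrisation satisfying
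\[
r(s+\ell)=r(s),\qquad z(s+\ell)=z(s)+L .
\]
We do not assume that $S$ is a graph. We write $\Omega$ for the region between the axis and $S$, and $\vec u=u^r\vec e_r+u^z\vec e_z$. A smooth pair $(S,\vec u)$ of this kind is called a \emph{state}. By a \emph{solution} we mean a smooth family of states solving the above problem on an interval $[0,T)$, $0<T\le\infty$. Nothing is assumed about its behaviour as $t\to T$. For local existence theory with vorticity we refer to \cite{CS}; it is not used below.

All integrals are taken over one period, and $dV=r\,dr\,dz$. The potential vorticity
\[
q\coloneqq\frac{\partial_ru^z-\partial_zu^r}{r}
\]
satisfies $q_t+\vec u\cdot\nabla q=0$. Hence $\int_\Omega F(q)\,dV$ is conserved for every continuous $F$. So are the energy, the volume and, by Kelvin's theorem, the circulation along the surface:
\[
E=\frac12\int_\Omega|\vec u|^2dV+\sigma\int_Sr\,ds,\qquad V=\int_\Omega dV,\qquad\Gamma=\int_S(u^r\,dr+u^z\,dz).
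\]
The problem is invariant under Galilean transformations along the axis. The choice of frame will be important.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trivial solutions}
Let the vorticity function $\gamma\colon\R\to\R$ be smooth with bounded derivative, and assume throughout that
\begin{equation}\label{eq:gamma}
\gamma'\le0 .
\end{equation}
As in \cite{EWW}, a trivial solution consists of the cylinder $r=1$ and the velocity $U(r)\vec e_z$, where
\begin{equation}\label{eq:trivial}
\Psi'=-rU,\qquad U'=r\gamma(\Psi),\qquad\Psi(0)=0 .
\end{equation}
In the variable $x=r^2$ this is the regular equation $4\Psi_{xx}=-\gamma(\Psi)$. Thus for each value of $U(0)$, the functions $\Psi$ and $U$ are smooth in $r^2$ and defined for all $r\ge0$. The potential vorticity is $\gamma(\Psi)$. We put
\[
m\coloneqq\Psi(1),\qquad U_1\coloneqq U(1),\qquad Q\coloneqq\sigma+\tfrac12U_1^2 .
\]
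A constant $\gamma\ne0$ gives the Hagen--Poiseuille profile $U=U(0)+\gamma r^2/2$.

\subsection{The dispersion function}
For $k\in\R$ let
\begin{equation}\label{eq:mu}
\mu(k)\coloneqq\min_{\theta(0)=0,\ \theta(1)=1}\int_0^1\Big(\frac{\theta'^2+k^2\theta^2}{r}-r\gamma'(\Psi)\theta^2\Big)dr .
\end{equation}
By \eqref{eq:gamma} there is a unique minimiser $\theta_k$, and truncation shows that $0\le\theta_k\le1$. As a minimum of nondecreasing affine functions of $k^2$, the function $\mu$ is continuous and concave in $k^2$. The test function $r^{2+|k|}$ gives $\mu(k)\le C(1+|k|)$. If $\gamma$ is constant, then $\theta_0=r^2$, and using it as a test function yields
\begin{equation}\label{eq:mubound}
2=\mu(0)\le\mu(k)\le2+k^2/4 .
\end{equation}
We define
\begin{equation}\label{eq:D}
\D(k)\coloneqq U_1^2\mu(k)-U_1\gamma(m)+\sigma(1-k^2).
\end{equation}
This is $U_1^2$ times the dispersion function of \cite[Section 4.3]{EWW} in the case without swirl. Our stability condition is
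\begin{equation}\label{eq:cond}
\D(k)<0\quad\text{for all }k\in\R .
\end{equation}
Since $\mu$ grows at most linearly, it implies that
\begin{equation}\label{eq:cond2}
-\D(k)\ge2c_0(1+k^2)\quad\text{for some }c_0\in(0,\sigma/2].
\end{equation}
Without vorticity \eqref{eq:cond} fails in every frame, because then $\D>0$ for $|k|<1$.

\subsection{Reformulation}
Let $G(x)\coloneqq\int_m^x\gamma$, which is concave. Fix a compact interval $J$ containing $\Psi([0,2])$ in its interior, and set
\[
G^*(q)\coloneqq\max_{x\in J}\,(G(x)-qx).
\]
This function is Lipschitz continuous. The functional
\[
\HH\coloneqq E+m\Gamma-QV+\int_\Omega G^*(q)\,dV
\]
is conserved along solutions. We call a periodic function $\Phi$ on $\Omega$ \emph{admissible} if $\int_\Omega r^{-1}|\nabla\Phi|^2\,dr\,dz<\infty$, $\Phi=0$ on the axis and $\Phi=m$ on $S$. For such $\Phi$ we put
\begin{gather*}
\vec w\coloneqq\frac{\Phi_z}{r}\vec e_r-\frac{\Phi_r}{r}\vec e_z,\\
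\J(\Omega,\Phi)\coloneqq\sigma\int_Sr\,ds-QV-\int_\Omega\Big(\frac12|\vec w|^2-G(\Phi)\Big)dV .
\end{gather*}

\begin{lemma}\label{lem:dual}
For every state and every admissible $\Phi$,
\begin{equation}\label{eq:dual}
\HH=\frac12\int_\Omega|\vec u-\vec w|^2dV+\int_\Omega R\,dV+\J(\Omega,\Phi),
\end{equation}
where $R\coloneqq G^*(q)+q\Phi-G(\Phi)$. At points with $r\le2$ and $\Phi\in J$,
\begin{equation}\label{eq:R}
0\le R\le C|q-\gamma(\Psi)|+C|\Phi-\Psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives
\[
\int_\Omega\vec u\cdot\vec w\,dV=\int_\Omega(u^r\Phi_z-u^z\Phi_r)\,dr\,dz=\int_\Omega q\Phi\,dV-m\Gamma ,
\]
and \eqref{eq:dual} follows by expanding $|\vec u-\vec w|^2$. The lower bound in \eqref{eq:R} holds by the definition of $G^*$. By concavity, $G^*(\gamma(\Psi))=G(\Psi)-\gamma(\Psi)\Psi$. Hence
\[
R\le C|q-\gamma(\Psi)|+G(\Psi)+\gamma(\Psi)(\Phi-\Psi)-G(\Phi),
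\]
and Taylor's formula gives the upper bound.
\end{proof}

Thus any admissible $\Phi$ with values in $J$ gives a lower bound for $\HH$. There is no need to solve an elliptic problem in $\Omega$, whose shape may be very irregular.

\section{Nonlinear stability}\label{sec:nonlinear}

In this section $L\ge1$, which is no restriction since the period may be replaced by a multiple. All constants and error terms are uniform in $L$ and in the state. We measure the distance from the trivial solution by
\[
\delta^2\coloneqq\ell-L+\int_S(r-1)^2ds,\qquad N^2\coloneqq\delta^2+\int_\Omega|\vec u-U\vec e_z|^2dV .
\]
For a graph $r=1+\eta(z)$ of bounded slope, $\delta$ is comparable to $\|\eta\|_{H^1}$. In general $r'(s)^2=1-z'(s)^2\le2(1-z'(s))$, so that $\int_Sr'^2ds\le2(\ell-L)$. Since $\ell\ge1$, we have $\max(r-1)^2\le\int_S(2(r-1)^2+r'^2)\,ds$, and therefore
\begin{equation}\label{eq:sup}
\rho\coloneqq\max_S|r-1|\le\sqrt2\,\delta .
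\end{equation}

\subsection{The inner envelope}
Let $0<\alpha\le1$ and suppose that $\rho\le1/2$. Define
\[
h(z)\coloneqq\min_{(\tilde r,\tilde z)\in S}\big(\tilde r+\alpha|z-\tilde z|\big).
\]
Then $h$ is $L$-periodic and $|h'|\le\alpha$. Also $|h-1|\le\rho$, because $S$ meets every line $z=\text{const}$. The set $\Omega_h\coloneqq\{0<r<h(z)\}$ does not meet $S$ and is therefore contained in $\Omega$.

A point of $S$ on the graph of $h$ is called a \emph{contact point}. The $z$-coordinates of the contact points form a closed set, and we call the components of its complement \emph{gaps}. Let $S_b$ be the set of points of $S$ which are not contact points. We denote by $\ell_b$, $\ell_h$ and $L_b$ the lengths per period of $S_b$, of the graph of $h$ and of the gaps.

\begin{lemma}\label{lem:envelope}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item We have $|h'|=\alpha$ almost everywhere in the gaps. At almost every contact point, $S$ and the graph of $h$ have the same oriented tangent.
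\item $\ell-\ell_h=\ell_b-\sqrt{1+\alpha^2}\,L_b\ge0$.
\item $\alpha^2\ell_b\le4\int_{S_b}(ds-dz)\le4(\ell-L)$.
\item For every fixed smooth function $F$,
\begin{align*}
\int_SF(r)\,dz&=\int_0^LF(h)\,dz+O(\rho\ell_b),\\
\int_Sr\,ds&=\int_0^Lh\sqrt{1+h'^2}\,dz+\ell-\ell_h+O(\rho\ell_b).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
If $(\tilde r,\tilde z)$ realises the minimum defining $h(z)$, then $\tilde r\ge h(\tilde z)\ge h(z)-\alpha|z-\tilde z|=\tilde r$, so it is a contact point. In particular, contact points exist and the gaps are bounded. On a gap $(z_1,z_2)$ the minimum is realised with $\tilde z\le z_1$ or $\tilde z\ge z_2$. It follows that $h$ agrees there with the tent function
\[
T(z)=\min\{h(z_1)+\alpha(z-z_1),\ h(z_2)+\alpha(z_2-z)\}=h(z_*)-\alpha|z-z_*|,
\]
where $z_*\in[z_1,z_2]$. Since $|h'|\le\alpha$, we have $T\le h$ on all of $\R$.

The radial segments from the axis to the contact points are disjoint crosscuts of the topological strip $\Omega$. Hence the contact points occur along $S$ in the order of their $z$-coordinates. Differentiating $r(s)=h(z(s))$ at density points of the contact set now completes the proof of (i). The ordering also shows that $S_b$ consists of one arc for each gap, joining the contact points at the ends of that gap.

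Such an arc avoids the interior of the convex set $\{r\le T(z)\}$. The nearest point projection onto this set is $1$-Lipschitz, fixes the ends of the arc, and maps the arc into the graph of $T$. So the length of the arc is at least $\sqrt{1+\alpha^2}\,(z_2-z_1)$. The contact set is common to $S$ and the graph of $h$, and (ii) follows by summing over the gaps. Moreover,
\[
\int_{S_b}(ds-dz)=\ell_b-L_b\ge\big(1-(1+\alpha^2)^{-1/2}\big)\ell_b\ge\alpha^2\ell_b/4 ,
\]
and $ds-dz$ is a nonnegative measure on $S$ of mass $\ell-L$. This proves (iii).

Finally, $\int_SF(h(z))\,dz=\int_0^LF(h)\,dz$, while $F(r)-F(h(z))$ vanishes at contact points and is $O(\rho)$ on $S_b$. This gives the first formula in (iv). The second follows from (ii), as $r=1+O(\rho)$ on the arcs and on the tents.
\end{proof}

Since $V=\frac12\int_Sr^2dz$, part (iv) shows that $\Omega\setminus\Omega_h$ has volume $O(\rho\ell_b)$.

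\subsection{Flattening and expansion}
Let $\HH_0$ be the value of $\HH$ at the trivial solution.

\begin{proposition}\label{prop:coercive}
Assume \eqref{eq:gamma} and \eqref{eq:cond}. There are $\delta_0,C>0$ such that every state with $L\ge1$ and $\delta\le\delta_0$ satisfies
\[
C^{-1}N^2\le\HH-\HH_0\le CN^2+C\int_\Omega|q-\gamma(\Psi)|\,dV .
\]
\end{proposition}

\begin{proof}
If $\delta=0$, apply Lemma~\ref{lem:dual} with $\Phi=\Psi$. Otherwise let $h=1+\eta$ be the envelope with $\alpha=\delta^{1/4}$. By \eqref{eq:sup} and Lemma~\ref{lem:envelope}(iii),
\[
\rho\ell_b=O(\delta^{5/2}).
\]
Below $\|\cdot\|$ is the norm of $L^2(0,L)$, and $o(\cdot)$ refers to $\delta\to0$. Parts (ii) and (iv) of the lemma give
\begin{equation}\label{eq:eta}
\ell-L\ge\ell_h-L\ge\Big(\frac12-\frac{\alpha^2}8\Big)\|\eta'\|^2,\qquad\|\eta\|^2=\int_S(r-1)^2ds+o(\delta^2).
\end{equation}
In particular $\|\eta\|_{H^1}\le C\delta$.

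\emph{Step 1: choice of $\Phi$.} Let $f\coloneqq m-\Psi(h)$. Since $\Psi'(1)=-U_1$, we have $\|f-U_1\eta\|_{H^1}\le C\delta^2$. Write $f=\sum_k\hat f_ke^{ikz}$, with $k\in(2\pi/L)\Z$, and define
\[
\bar\Theta(y,z)\coloneqq\sum_k\hat f_k\theta_k(y)e^{ikz},\qquad\Theta(r,z)\coloneqq\bar\Theta(r/h(z),z).
\]
By \eqref{eq:mu} and Parseval's identity,
\begin{equation}\label{eq:parseval}
\int_0^L\!\!\int_0^1\Big(\frac{|\nabla\bar\Theta|^2}{y}-y\gamma'(\Psi(y))\bar\Theta^2\Big)dy\,dz=L\sum_k\mu(k)|\hat f_k|^2\le C\delta^2 .
\end{equation}
As $\bar\Theta(0,z)=0$, this also gives $\iint\bar\Theta^2\le C\delta^2$. Furthermore,
\[
|\bar\Theta|\le\sum_k|\hat f_k|\le C\|f\|_{H^1}\le C\delta,
\]
because $L^{-1}\sum_k(1+k^2)^{-1}$ is bounded for $L\ge1$. We set
\[
\Phi\coloneqq\Psi+\Theta\ \text{ in }\Omega_h,\qquad\Phi\coloneqq m\ \text{ in }\Omega\setminus\Omega_h .
\]
The two definitions agree on the graph of $h$. Hence $\Phi$ is admissible, and it takes values in $J$ if $\delta$ is small. Since $\Omega\setminus\Omega_h$ has volume $O(\delta^{5/2})$, we obtain
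\begin{equation}\label{eq:wclose}
\int_\Omega\big(|\vec w-U\vec e_z|^2+|\Phi-\Psi|^2\big)dV\le C\delta^2 .
\end{equation}

\emph{Step 2: expansion of $\J$.} Writing $ds=(ds-dz)+dz$ and using Lemma~\ref{lem:envelope}(iv), we find
\[
\sigma\int_Sr\,ds-QV=\sigma(\ell-L)+\int_0^L\Big(\sigma h-\frac Q2h^2\Big)dz+o(\delta^2).
\]
Outside $\Omega_h$ both $\vec w$ and $G(\Phi)$ vanish. In $\Omega_h$, equation \eqref{eq:trivial} gives
\begin{equation}\label{eq:split}
\frac{|\nabla\Phi|^2}{2r}-rG(\Phi)=r\Big(\frac{U^2}2-G(\Psi)\Big)-(U\Theta)_r+W,
\end{equation}
where
\[
W\coloneqq\frac{|\nabla\Theta|^2}{2r}-r\big(G(\Psi+\Theta)-G(\Psi)-\gamma(\Psi)\Theta\big).
\]
Consequently
\[
\J(\Omega,\Phi)=\sigma(\ell-L)+\int_0^L\Pi(h)\,dz-\int_{\Omega_h}W\,dr\,dz+o(\delta^2),
\]
with
\[
\Pi(h)\coloneqq\sigma h-\frac Q2h^2-\int_0^h\Big(\frac{U^2}2-G(\Psi)\Big)r\,dr+U(h)\big(m-\Psi(h)\big).
\]
Lemma~\ref{lem:dual} shows that $\HH_0=L\Pi(1)$. We compute
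\[
\Pi'(h)=\sigma-Qh+\tfrac12hU^2+hG(\Psi)+U'(m-\Psi),
\]
so that $\Pi'(1)=0$ and $\Pi''(1)=U_1\gamma(m)-\sigma$.

In the integral of $W$ we substitute $r=hy$. Then $dr/r=dy/y$, $\Theta_r=\bar\Theta_y/h$ and $\Theta_z=\bar\Theta_z-yh'\bar\Theta_y/h$. Since $h-1$, $h'$ and $\Theta$ are uniformly $o(1)$, \eqref{eq:parseval} yields
\[
\int_{\Omega_h}W\,dr\,dz=\frac L2\sum_k\mu(k)|\hat f_k|^2+o(\delta^2)=\frac L2\sum_kU_1^2\mu(k)|\hat\eta_k|^2+o(\delta^2).
\]
Recalling \eqref{eq:D}, we arrive at
\begin{equation}\label{eq:expansion}
\J(\Omega,\Phi)-\HH_0=\sigma\Big(\ell-L-\frac12\|\eta'\|^2\Big)-\frac L2\sum_k\D(k)|\hat\eta_k|^2+o(\delta^2).
\end{equation}

\emph{Step 3: conclusion.} The right-hand side of \eqref{eq:expansion} is at most $C\delta^2$. By \eqref{eq:eta}, the first bracket is at least $-\alpha^2\delta^2$. In a lower bound we may therefore replace its coefficient $\sigma$ by $2c_0$, at the cost of $o(\delta^2)$. Then \eqref{eq:cond2} and \eqref{eq:eta} give
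\[
\J(\Omega,\Phi)-\HH_0\ge2c_0(\ell-L)+c_0\|\eta\|^2-o(\delta^2)\ge\tfrac12c_0\delta^2
\]
for small $\delta$. Both assertions now follow from \eqref{eq:dual}, \eqref{eq:R} and \eqref{eq:wclose}.
\end{proof}

\subsection{Result on nonlinear stability}

\begin{theorem}\label{thm:main}
Consider a trivial solution with $\gamma'\le0$ and $\D(k)<0$ for all $k\in\R$. There are $\varepsilon_0,C>0$ with the following property. Let $L\ge1$ be arbitrary, and let an $L$-periodic axisymmetric solution without swirl on $[0,T)$ satisfy
\[
\varepsilon^2\coloneqq N(0)^2+\int_{\Omega(0)}|q(0)-\gamma(\Psi)|\,dV\le\varepsilon_0^2 .
\]
Then, for all $t\in[0,T)$,
\[
N(t)\le C\varepsilon\qquad\text{and}\qquad1-C\varepsilon\le r\le1+C\varepsilon\ \text{ on }S(t).
\]
The constants do not depend on $L$, on $T$ or on any other norm of the solution. In particular, the jet does not pinch off, in finite or infinite time.
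\end{theorem}

\begin{proof}
As long as $\delta(t)\le\delta_0$, conservation of $\HH$ and Proposition~\ref{prop:coercive} give $N(t)\le C\varepsilon$, where we may take $C\ge1$. Choose $\varepsilon_0$ with $C\varepsilon_0\le\min\{\delta_0,1\}/2$. Since $\delta\le N$ and $\delta$ is continuous in time, $\delta$ never reaches $\delta_0$. The bound for $r$ follows from \eqref{eq:sup}.
\end{proof}

\section{Conditions for stability}\label{sec:conditions}

\subsection{Spectral properties}
We now linearise the full three-dimensional problem about the cylinder with velocity $U\vec e_z$, where $U$ is a smooth function of $r^2$. A \emph{growing mode} is a nonzero smooth solution of the linearised problem proportional to $e^{i(kz+n\vartheta)+\Lambda t}$, with $k\in\R$, $n\in\Z$ and $\operatorname{Re}\Lambda>0$. Its velocity $\vec v$, pressure $\pi$ and surface displacement $\eta$ satisfy
\begin{gather*}
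(\Lambda+ikU)\vec v+U'v^r\vec e_z=-\nabla\pi,\qquad\nabla\cdot\vec v=0,\\
(\Lambda+ikU_1)\eta=v^r(1),\qquad\pi(1)=g\eta,\qquad g\coloneqq\sigma(k^2+n^2-1).
\end{gather*}
There are no growing modes with $k=0$. Indeed, $\pi$ is then a multiple of $r^{|n|}$ and $\Lambda^2\eta=-\sigma|n|(n^2-1)\eta$. Hence $\eta$, $\pi$ and $\vec v$ vanish in turn.

Let $k\ne0$, and write $\Lambda=-ikc$, $rv^r=ik\varphi$ and
\[
a(r)\coloneqq\frac{k^2r}{n^2+k^2r^2},\qquad b\coloneqq(aU')(1).
\]
Eliminating $v^\vartheta$ and $v^z$ gives
\begin{equation}\label{eq:pi}
\pi=a\big((U-c)\varphi'-U'\varphi\big),\qquad\pi'=k^2(U-c)\varphi/r .
\end{equation}
We obtain Rayleigh's equation (cf.\ \cite{BG}) with free boundary conditions:
\begin{equation}\label{eq:rayleigh}
\begin{gathered}
(a\varphi')'-\frac{k^2}r\varphi=\frac{(aU')'}{U-c}\varphi,\\
\varphi(1)=(U_1-c)\eta,\qquad(U_1-c)(a\varphi')(1)-b\varphi(1)=g\eta .
\end{gathered}
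\end{equation}
Let $Y$ be the Hilbert space of functions on $(0,1]$ with inner product
\[
K(f_1,f_2)\coloneqq\int_0^1\Big(af_1'\overline{f_2'}+\frac{k^2}rf_1\overline{f_2}\Big)dr .
\]
Its elements tend to zero at the axis, and a growing mode has $\varphi\in Y$.

Conversely, let $\varphi\in Y$ solve \eqref{eq:rayleigh} with $c\notin\R$. The axis is a regular singular point with exponents $0,2$ if $n=0$ and $\pm n$ otherwise, and membership in $Y$ selects the larger exponent. Hence $\pi$ is $r^{|n|}$ times a smooth function of $r^2$, and the momentum equation yields a smooth $\vec v$. Since $c$ may be replaced by $\bar c$, a growing mode exists if and only if \eqref{eq:rayleigh} has a nonzero solution in $Y$ for some nonreal $c$.

We study two situations in which
\begin{equation}\label{eq:P}
(aU')'=PU,\qquad0<P\le C/r\ \text{ on }(0,1].
\end{equation}
\begin{enumerate}[label=(\Roman*)]
\item $n=0$, $U'/r\ne0$ on $[0,1]$, and $(U'/r)'=PU$ with $P$ continuous on $[0,1]$ and positive on $(0,1]$.
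\item $n\ne0$ and $U=\gamma r^2/2$ with a constant $\gamma\ne0$. Here
\[
P=\frac{4k^2n^2}{r(n^2+k^2r^2)^2}.
\]
\end{enumerate}
In both cases we define
\[
\mu_n(k)\coloneqq\min_{\theta\in Y,\ \theta(1)=1}\Big(K(\theta,\theta)+\int_0^1P|\theta|^2dr\Big),\qquad\D_n(k)\coloneqq U_1^2\mu_n(k)-bU_1-g .
\]
For the flows \eqref{eq:trivial} and $n=0$ we have $P=-r\gamma'(\Psi)$, so that $\D_0=\D$. If $U\ne0$ on $(0,1]$, $\theta$ is real and $U_1\theta=U\chi$ with $\chi(0)=0$ and $\chi(1)=1$, an integration by parts using \eqref{eq:P} gives
\begin{equation}\label{eq:jacobi}
U_1^2\Big(K(\theta,\theta)+\int_0^1P\theta^2dr\Big)-bU_1=\int_0^1U^2\Big(a\chi'^2+\frac{k^2}r\chi^2\Big)dr .
\end{equation}

Let $X\coloneqq L^2(PU^2dr)\times\C^2$. For $x=(\chi,\eta,\psi)\in X$, define $\varphi=\varphi_x\in Y$ by
\begin{equation}\label{eq:weak}
K(\varphi,f)+\int_0^1PU\chi\bar f\,dr=\psi\overline{f(1)}\qquad\text{for all }f\in Y .
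\end{equation}
Thus $(a\varphi')'-k^2\varphi/r=PU\chi$ and $(a\varphi')(1)=\psi$. Because $P\le C/r$, the map $x\mapsto\varphi_x$ is bounded, and so is the operator
\[
\A x\coloneqq\big(U\chi-\varphi,\ U_1\eta-\varphi(1),\ U_1\psi-b\varphi(1)-g\eta\big)
\]
on $X$. For nonreal $c$, the equation $\A x=cx$ is equivalent to \eqref{eq:rayleigh}. We equip $X$ with the Hermitian form
\begin{multline*}
[x,y]\coloneqq K(\varphi_x,\varphi_y)+\int_0^1PU^2\chi_x\bar\chi_y\,dr\\
+(g+bU_1)\eta_x\bar\eta_y-U_1(\psi_x\bar\eta_y+\eta_x\bar\psi_y).
\end{multline*}

\begin{lemma}\label{lem:pontryagin}
The operator $\A$ is symmetric with respect to $[\cdot,\cdot]$. If $\D_n(k)<0$, this form is positive definite. If $\D_n(k)>0$, it makes $X$ a Pontryagin space with one negative square.
\end{lemma}

\begin{proof}
Consider the Hermitian form
\[
B(x,y)\coloneqq\int_0^1PU\chi_x\bar\chi_y\,dr+b\eta_x\bar\eta_y-\psi_x\bar\eta_y-\eta_x\bar\psi_y .
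\]
It is defined whenever $\chi_x$ or $\chi_y$ lies in $L^2(P\,dr)$, as the first component of $\A y$ always does. Taking $f=\varphi_y$ in \eqref{eq:weak} shows that
\begin{equation}\label{eq:B}
[x,y]=B(x,\A y).
\end{equation}
Hence $[\A x,y]=B(\A x,\A y)$ is Hermitian, and $\A$ is symmetric.

Let $\theta$ be the minimiser defining $\mu_n$, and put $x_*\coloneqq(U_1\theta/U,1,U_1\mu_n)\in X$. The Euler--Lagrange equation for $\theta$ says that $\varphi_{x_*}=U_1\theta$. Therefore $\A x_*=(0,0,\D_n)$ and $[x,x_*]=-\D_n\eta_x$. So $x_*$ is orthogonal to the hyperplane $\{\eta=0\}$, and $[x_*,x_*]=-\D_n$. On this hyperplane
\[
[x,x]=K(\varphi,\varphi)+\int_0^1PU^2|\chi|^2dr,
\]
which is equivalent to $\|x\|_X^2$ since it controls $\psi$ by \eqref{eq:weak}.
\end{proof}

We use the following case of Pontryagin's theorem \cite{Pontryagin}; see also \cite[Chapter IX]{Bognar}. \emph{A bounded symmetric operator on a Pontryagin space with one negative square has an eigenvector $x$ with $[x,x]\le0$.}

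\begin{proposition}\label{prop:modes}
Assume \textup{(I)} or \textup{(II)}, and let $k\ne0$.
\begin{enumerate}[label=(\roman*)]
\item If $\D_n(k)<0$, there is no growing mode with wave numbers $(k,n)$.
\item Let $\D_n(k)>0$. If $g<0$, or if $g>0$ and $U$ has a zero in $[0,1]$, there is a growing mode with wave numbers $(k,n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), the eigenvalues of $\A$ are real by Lemma~\ref{lem:pontryagin}. In case (ii), Pontryagin's theorem provides $x\ne0$ with $\A x=cx$ and $[x,x]\le0$. We assume that $c$ is real and derive a contradiction.

Passing to the real or imaginary part, we may take $x$ real. We have $c\ne0$, by \eqref{eq:B} and the nondegeneracy of the form. Moreover, $\varphi\in C^1((0,1])$ and $\chi=\varphi/(U-c)$ almost everywhere. Let $\pi$ be given by the first formula in \eqref{eq:pi}, and put
\[
e\coloneqq a\chi'^2+k^2\chi^2/r,\qquad j\coloneqq2a\varphi'\chi-aU'\chi^2 .
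\]
Where $U\ne c$ we have $\pi=a(U-c)^2\chi'$ and $j=aU'\chi^2+2\pi\chi/(U-c)$, and hence
\begin{equation}\label{eq:identities}
(\pi\chi)'=(U-c)^2e,\qquad j'=PU\chi^2+2(U-c)e .
\end{equation}

We first examine the axis. In case (I), $(\varphi'/r)'$ is integrable, so $\varphi'/r$ has a limit $A$ and $\varphi=Ar^2/2+o(r^2)$. If $U(0)\ne c$, then $\pi\chi\to0$ and $j\to0$. If $U(0)=c$, then $\chi\to A/U''(0)$ and $\pi\to0$, so that $\pi\chi\to0$ and $j\to A^2/U''(0)$. In case (II), $U(0)\ne c$, and $(|\pi\chi|+|j|)/r$ is integrable near $0$ because $\varphi\in Y$. In all cases, then, $\pi\chi\to0$ and $j\to j_0$ along a sequence $r\to0$, where $j_0$ is zero or has the sign of $U-c$ near the axis.

Note also that $\varphi\not\equiv0$. Otherwise $\chi=0$ and $\psi=0$, and the third component of $\A x=cx$ gives $g\eta=0$, so that $x=0$.

Suppose that $U(r_c)=c$ for some $r_c\in(0,1]$. This point is unique and $U'(r_c)\ne0$. Since $PU^2>0$ at $r_c$, the function $\chi$ is square integrable near $r_c$, which forces $\varphi(r_c)=0$. Then $\chi$ is bounded near $r_c$ and $\pi(r_c)=0$. Integrating the first identity in \eqref{eq:identities} over $(0,r_c)$ shows that $\varphi=0$ there, and so $\varphi'(r_c)=0$. For $r>r_c$ we have $|\chi(r)|\le C\max_{[r_c,r]}|\varphi'|$. Gronwall's inequality now gives $\varphi\equiv0$, which is impossible.

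Hence $U-c$ has a fixed sign on $(0,1]$. Then $\eta=\chi(1)$ and $\pi(1)=g\eta$, and \eqref{eq:identities} yields
\[
g\eta^2=\int_0^1(U-c)^2e\,dr>0 .
\]
This is a contradiction if $g<0$. If $U$ has a zero, the sign of $U-c$ is that of $-c$. By \eqref{eq:B} and the second identity in \eqref{eq:identities},
\[
[x,x]=c\Big(\int_0^1PU\chi^2dr-j(1)\Big)=-c\Big(j_0+2\int_0^1(U-c)e\,dr\Big)>0 ,
\]
which is again a contradiction.
\end{proof}

\subsection{Examples}

\subsubsection{Profiles without an inflection point}\label{sec:noinflection}
Suppose that (I) holds and that $U$ has no zero in $[0,1]$. Applying \eqref{eq:jacobi} to the minimiser, we see that $\D_0(k)\ge-g>0$ for $0<|k|<1$. By Proposition~\ref{prop:modes}, every such $k$ carries a growing mode.

This applies to every profile with $U'/r\ne0$ on $[0,1]$ and $(U'/r)'\ne0$ on $(0,1]$, because there is a frame in which $U$ has the sign of $(U'/r)'$. These profiles have no axisymmetric growing modes in a rigid pipe, by Rayleigh's inflection point criterion. As free jets they are unstable at every wavelength exceeding the circumference, however strong the shear.

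\subsubsection{Strictly decreasing $\gamma$}
Here the criterion \eqref{eq:cond} is sharp, apart from the borderline case $\max\D=0$.

\begin{theorem}\label{thm:sharp}
Consider a trivial solution with $\gamma'<0$ and $\gamma(\Psi)\ne0$ on $[0,1]$. If $\max_\R\D<0$, it is nonlinearly stable in the sense of Theorem~\ref{thm:main}. If $\max_\R\D>0$, it has an axisymmetric growing mode without swirl.
\end{theorem}

\begin{proof}
Only the second claim remains to be proved. We are in case (I), and growing modes with $n=0$ have $v^\vartheta=0$. If $U$ has no zero in $[0,1]$, we use Section~\ref{sec:noinflection}. Otherwise we choose $k\notin\{0,\pm1\}$ with $\D(k)>0$, which is possible by continuity, and apply Proposition~\ref{prop:modes}(ii).
\end{proof}

\subsubsection{Constant $\gamma$: the Hagen--Poiseuille jet}
Let $U=U(0)+\gamma r^2/2$ with $\gamma\ne0$, so that $\We=\gamma^2/(4\sigma)$. In the notation of \cite[Section 5.2.2]{EWW}, $\We=1/\xi$. Part (ii) below is essentially contained in the dispersion relation found there.

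\begin{theorem}\label{thm:HP}
The Hagen--Poiseuille jet has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\We>2$, it is nonlinearly stable in the sense of Theorem~\ref{thm:main}.
\item It has a growing mode with $n=0$ if and only if $\We<2$.
\item It has a growing mode with $n\ne0$ if and only if $\We>2+\sqrt5$.
\end{enumerate}
Thus it has no growing mode at all if and only if $2\le\We\le2+\sqrt5$.
\end{theorem}

\begin{proof}
All three statements are Galilean invariant, and $U$ solves \eqref{eq:trivial} with the same $\gamma$ in every frame.

(i) Choose the frame in which $U_1=2\sigma/\gamma$. By \eqref{eq:mubound},
\begin{equation}\label{eq:HPframe}
\D(k)=\sigma\Big(\frac{\mu(k)}{\We}-1-k^2\Big)\le\sigma\Big(\frac2{\We}-1\Big)+\sigma\Big(\frac1{4\We}-1\Big)k^2<0 ,
\end{equation}
so Theorem~\ref{thm:main} applies.

(ii) For $n=0$ we have $(aU')'=0$. Hence $\varphi$ is a multiple of $\theta_k$, and $\theta_k'(1)=\mu(k)$. Problem \eqref{eq:rayleigh} reduces to
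\[
\mu(k)(U_1-c)^2-\gamma(U_1-c)+\sigma(1-k^2)=0 .
\]
The roots are nonreal if and only if $\We<\mu(k)(1-k^2)$. By \eqref{eq:mubound}, the supremum of the right-hand side over $k\ne0$ is $2$.

(iii) Choose the frame in which $U(0)=0$. Then (II) holds and $U^2=\sigma\We\,r^4$. Let $\beta\coloneqq\sqrt5-2$, so that $\beta^2+4\beta=1$ and $1/\beta=2+\sqrt5$. We use \eqref{eq:jacobi} with the test function $\chi=r^\beta$. Since $a<k^2r$ for $r>0$ and $g\ge\sigma k^2$,
\[
\D_n(k)<\sigma\We\,k^2\,\frac{\beta^2+1}{2\beta+4}-\sigma k^2=\sigma k^2(\beta\We-1)
\]
for all $n\ne0$ and $k\ne0$. If $\We\le2+\sqrt5$, Proposition~\ref{prop:modes}(i) excludes growing modes.

For the converse take $n=1$. Every real $\theta\in Y$ with $\theta(1)=1$ satisfies
\[
K(\theta,\theta)+\int_0^1P\theta^2dr\ge\frac{k^2}{(1+k^2)^2}\int_0^1\Big(r\theta'^2+\frac{5\theta^2}r\Big)dr\ge\frac{\sqrt5\,k^2}{(1+k^2)^2},
\]
because the last integrand is at least $\sqrt5\,(\theta^2)'$. Moreover, $bU_1\le2k^2U_1^2$ and $g=\sigma k^2$. Therefore
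\[
\D_1(k)\ge\sigma k^2\Big(\We\Big(\frac{\sqrt5}{(1+k^2)^2}-2\Big)-1\Big).
\]
If $\We>2+\sqrt5$, this is positive for small $k\ne0$. Since $g>0$ and $U(0)=0$, Proposition~\ref{prop:modes}(ii) gives a growing mode.
\end{proof}

\begin{remark}
Condition \eqref{eq:cond2} persists under $C^1$-small changes of $\gamma$ respecting \eqref{eq:gamma}, since these change $\mu(k)$ by a factor close to $1$, uniformly in $k$. By \eqref{eq:HPframe}, the stable alternative in Theorem~\ref{thm:sharp} therefore occurs for an infinite-dimensional family of profiles.
\end{remark}

\section{Stability of the bifurcating waves}\label{sec:waves}

We return to axisymmetric flows without swirl. Let $\gamma$ be constant, possibly zero, fix $L>0$ and put $\nu=2\pi/L$. Constants may now depend on $L$. The trivial solutions can be parametrised by $m$, with $U_1=\gamma/4-2m$, and we write $\D(k;m)$ and $Q(m)$. Assume that for some $m_0$ with $U_1\ne0$ and some $k_0\in\nu\N$,
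\begin{equation}\label{eq:edge}
\begin{gathered}
\D(k_0;m_0)=0,\qquad\D_m(k_0;m_0)\ne0,\\
\D(k;m_0)<0\quad\text{for }k\in\nu\N\setminus\{k_0\},
\end{gathered}
\end{equation}
where $\N=\{1,2,\dots\}$. By the local bifurcation theorem in \cite[Section 4.6]{EWW}, for small $\varepsilon$ there are steady $L$-periodic solutions with $q=\gamma$, velocity $\vec u_\varepsilon$ and surface
\[
r=h_\varepsilon(z)=1+\varepsilon\cos(k_0z)+o(\varepsilon)\quad\text{in }C^{2,1/2}.
\]
On the surface, their stream function equals a constant $m_\varepsilon$ and $\frac12|\vec u_\varepsilon|^2-\sigma\kappa=Q_\varepsilon$. As $\varepsilon\to0$, $m_\varepsilon\to m_0$ and $Q_\varepsilon\to Q(m_0)$.

For a Lipschitz function $h$ near $1$, let $I(h,m)$ be the maximum of $\J(\Omega_h,\Phi)$ over all admissible $\Phi$, where $Q=Q(m)$ and $G(x)=\gamma(x-m)$. The maximiser is affine in $m$, so $I$ is a quadratic polynomial in $m$.

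\begin{lemma}\label{lem:taylor}
Let $h_0$ be close to $1$ in $C^{2,1/2}$, $\zeta$ small in $W^{1,\infty}$ and $m$ bounded. Then
\begin{multline*}
I(h_0+\zeta,m)=I(h_0,m)+dI(h_0,m)\zeta+\tfrac12d^2I(h_0,m)(\zeta,\zeta)\\
+O\big(\|\zeta\|_{W^{1,\infty}}\|\zeta\|_{H^1}^2\big),
\end{multline*}
where $dI$ and $d^2I$ are bounded forms on $H^1$ depending continuously on $(h_0,m)$. The flattened maximisers for $h_0$ and $h_0+\zeta$ differ by $O(\|\zeta\|_{H^1})$ in the norm $(\iint y^{-1}|\nabla\cdot|^2)^{1/2}$. Moreover,
\begin{align*}
dI(h_0,m)\zeta&=\int_0^L\big(\tfrac12|\vec w|^2-\sigma\kappa-Q(m)\big)h_0\zeta\,dz,\\
d^2I(1,m)(\zeta,\zeta)&=-L\sum_k\D(k;m)|\hat\zeta_k|^2,
\end{align*}
where $\vec w$ is the field of the maximiser, evaluated on the surface.
\end{lemma}

\begin{proof}
After the substitution $r=hy$, the function $\Phi$ has to minimise
\[
\iint\Big(\frac{h^{-2}\Phi_y^2+(\Phi_z-yh'\Phi_y/h)^2}{2y}-\gamma h^2y(\Phi-m)\Big)dy\,dz .
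\]
Let $\Phi_0$ be the minimiser for $h_0$. By Schauder theory in five dimensions, as in \cite[Section 3]{EWW}, $\Phi_0/y^2$ is of class $C^2$ and depends continuously on $(h_0,m)$. In particular $|\nabla\Phi_0|\le Cy$.

For $h=h_0+\zeta$ and $\Phi=\Phi_0+\phi$, the integral has the form $F_0(h)+F_1(h)\phi+\frac12\langle F_2(h)\phi,\phi\rangle$. The term $F_0$, like the area and the volume, is the integral over $z$ of a function which is smooth in $(h,h')$. The operator $F_2(h)$ is coercive and equals $F_2(h_0)+O(\|\zeta\|_{W^{1,\infty}})$. Since $F_1(h_0)=0$ and $|\nabla\Phi_0|\le Cy$, the functional $F_1(h)$ is the sum of a bounded linear function of $\zeta\in H^1$ and a term $O(\|\zeta\|_{W^{1,\infty}}\|\zeta\|_{H^1})$. The minimum is attained at $\phi=-F_2^{-1}F_1$ and equals $F_0-\frac12\langle F_1,F_2^{-1}F_1\rangle$. This proves the expansion and the estimate for $\phi$.

The expression for $dI$ is Hadamard's formula. The expression for $d^2I(1,m)$ follows from Step 2 in the proof of Proposition~\ref{prop:coercive}. Indeed, \eqref{eq:split} holds for every admissible $\Phi$, now with $W=|\nabla\Theta|^2/(2r)$, and the $\theta_k$ are minimisers.
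\end{proof}

Extend $\vec u_\varepsilon$ to a bounded, continuous periodic field on the half-plane. Let $\vec\tau$ and $\vec\tau_\varepsilon(z)$ be the unit tangents of $S$ and of the graph of $h_\varepsilon$, and set
\[
N_\varepsilon^2\coloneqq\int_\Omega|\vec u-\vec u_\varepsilon|^2dV+\int_S\big((r-h_\varepsilon(z))^2+|\vec\tau-\vec\tau_\varepsilon(z)|^2\big)ds .
\]
The \emph{distance} of a state from the wave is the minimum of $N_\varepsilon$ over all translates of the state in $z$.

\begin{theorem}\label{thm:waves}
Assume \eqref{eq:edge}, and let $\varepsilon\ne0$ be sufficiently small. For every $\varepsilon_1>0$ there is $\varepsilon_2>0$ with the following property. If an $L$-periodic solution on $[0,T)$ has an initial surface $r=h^0(z)$, and the functions
\[
h^0-h_\varepsilon,\qquad(h^0-h_\varepsilon)',\qquad\vec u(0)-\vec u_\varepsilon,\qquad q(0)-\gamma
\]
are bounded by $\varepsilon_2$, then its distance from the wave is less than $\varepsilon_1$ for all $t\in[0,T)$.
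\end{theorem}

\begin{proof}
We first choose $\alpha$ small, and then $\varepsilon$ small depending on $\alpha$. In particular, $|h_\varepsilon'|\le\alpha/2$ and $|\vec\tau_\varepsilon-\vec e_z|\le\alpha/2$. The constants below are independent of $\alpha$ and $\varepsilon$, and $o(\cdot)$ refers to $\varepsilon\to0$. For $|\lambda|\le1$ and $m=m_\varepsilon+\lambda$, let $\HH^\lambda$ be the value of
\[
E+m\Gamma-\big(Q(m)+\gamma m-Q(m_\varepsilon)+Q_\varepsilon\big)V
\]
at $(S,\vec u-2\lambda\vec e_z)$. By Galilean invariance, each $\HH^\lambda$ is conserved.

Suppose that the theorem fails. Since the distance is continuous in time, for an arbitrarily small $\varepsilon_1>0$ there is then a sequence of states at distance $\varepsilon_1$ from the wave such that
\[
\|q-\gamma\|_\infty,\qquad V-V(\text{wave}),\qquad\sup_{|\lambda|\le1}|\HH^\lambda-\HH^\lambda(\text{wave})|
\]
tend to zero. We write $\iota$ for any quantity which tends to zero along this sequence.

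\emph{Step 1: the envelope.} Translate each state so that $N_\varepsilon=\varepsilon_1$. Let $h$ be its envelope, and put $\zeta\coloneqq h-h_\varepsilon$ and $Z\coloneqq\|\zeta\|_{H^1}$. If $\varepsilon_1\le|\varepsilon|$, then $\rho\le C|\varepsilon|$, as in \eqref{eq:sup}. Lemma~\ref{lem:envelope}(iii) says that $\int_{S_b}|\vec\tau-\vec e_z|^2ds\ge\alpha^2\ell_b/2$. The triangle inequality therefore gives $\ell_b\le25\varepsilon_1^2/\alpha^2$. Together with Lemma~\ref{lem:envelope}(i), this yields $Z\le C\varepsilon_1/\alpha$.

Now translate again so as to minimise $\|\zeta\|_{L^2}$. Then $\int\zeta h_\varepsilon'\,dz=0$. Translates of $h_\varepsilon$ which are close in $L^2$ are close in $H^1$, so for small $\varepsilon_1$ we still have $Z\le|\varepsilon|^3$ and $\ell_b\le1$. In the gaps $|\zeta'|\ge\alpha/2$, and hence, by Lemma~\ref{lem:envelope}(ii),
\begin{equation}\label{eq:lb}
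\ell_b\le\ell-\ell_h+8\alpha^{-2}Z^2 .
\end{equation}
The volumes of $\Omega_h$ and $\Omega_{h_\varepsilon}$ differ by $\int(h_\varepsilon\zeta+\zeta^2/2)\,dz=O(\rho\ell_b)+\iota$. Combining this with the orthogonality, we get
\begin{equation}\label{eq:lowmodes}
\Big(\int\zeta\,dz\Big)^2+\Big(\int\zeta\sin(k_0z)\,dz\Big)^2\le o(1)Z^2+C|\varepsilon|\ell_b+\iota .
\end{equation}

\emph{Step 2: comparison.} Write
\[
I(h,m_\varepsilon+\lambda)+\big(Q(m_\varepsilon)-Q_\varepsilon\big)\int_0^L\frac{h^2}2\,dz=\sum_{i=0}^2\lambda^iI_i(h).
\]
The expansion in Lemma~\ref{lem:taylor} holds for each $I_i$, since these are the coefficients of a quadratic polynomial. Let $\Phi$ be the maximiser for $(h,m_\varepsilon+\lambda)$, extended by a constant to $\Omega$, and let $\vec w$ be its field. The computation in Lemma~\ref{lem:dual} applies with $R=(q-\gamma)\Phi$. With Lemma~\ref{lem:envelope}(iv) it gives
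\[
\HH^\lambda=\frac12\int_\Omega|\vec u-2\lambda\vec e_z-\vec w|^2dV+\sigma(\ell-\ell_h)+\sum_i\lambda^iI_i(h)+O(|\varepsilon|\ell_b)+\iota .
\]
For the wave itself the same formula holds with $\ell=\ell_h$ and without error terms. Its first term is then $O(\lambda^2\varepsilon^2)$. Indeed, $\vec w-\vec u_\varepsilon$ is $\lambda$ times a field which equals $-2\vec e_z$ for the cylinder, and which by Lemma~\ref{lem:taylor} differs from it by $O(\varepsilon)$ in $L^2$. Subtracting, we obtain
\begin{multline}\label{eq:compare}
\frac12\int_\Omega|\vec u-2\lambda\vec e_z-\vec w|^2dV+\sigma(\ell-\ell_h)+\sum_i\lambda^i\big(I_i(h)-I_i(h_\varepsilon)\big)\\
\le C\lambda^2\varepsilon^2+C|\varepsilon|\ell_b+\iota ,
\end{multline}
uniformly for $|\lambda|\le1$.

\emph{Step 3: choice of $\lambda$.} Put $\zeta_c\coloneqq\int\zeta\cos(k_0z)\,dz$ and $d_0\coloneqq\D_m(k_0;m_0)\ne0$. Bernoulli's equation gives $dI_0(h_\varepsilon)=0$. Since $dI(1,m)=0$ for all $m$, also $dI_1(1)=0$, and we can compute $dI_1(h_\varepsilon)$ by integrating $d^2I_1$ along the segment from $1$ to $h_\varepsilon$. Lemma~\ref{lem:taylor} thus yields
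\begin{align*}
I_0(h)-I_0(h_\varepsilon)&=-\frac L2\sum_k\D(k;m_0)|\hat\zeta_k|^2+\big(O(\alpha)+o(1)\big)Z^2,\\
I_1(h)-I_1(h_\varepsilon)&=-\varepsilon d_0\zeta_c+o(\varepsilon)Z+O(Z^2),\\
I_2(h)-I_2(h_\varepsilon)&=O(Z).
\end{align*}
We take $\lambda=-\beta d_0\zeta_c/\varepsilon$ with a small fixed $\beta>0$. Since $Z\le|\varepsilon|^3$, we have $|\lambda|\le C\varepsilon^2$. The terms with $i=1,2$ in \eqref{eq:compare}, minus $C\lambda^2\varepsilon^2$, are then at least $\frac12\beta d_0^2\zeta_c^2-o(1)Z^2$.

This controls the mode $\cos(k_0z)$. The modes $1$ and $\sin(k_0z)$ are controlled by \eqref{eq:lowmodes}. For all other modes, \eqref{eq:edge} gives $-\D(k;m_0)\ge C^{-1}(1+k^2)$. Hence there is $c_1>0$, independent of small $\alpha$ and $\varepsilon$, such that
\[
\frac12\int_\Omega|\vec u-2\lambda\vec e_z-\vec w|^2dV+\sigma(\ell-\ell_h)+c_1Z^2\le C|\varepsilon|\ell_b+\iota .
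\]
By \eqref{eq:lb}, the term $C|\varepsilon|\ell_b$ can be absorbed if $|\varepsilon|$ is small compared with $\alpha^2$. So the integral, $Z$, $\lambda$ and $\ell_b$ all tend to zero along the sequence. Then Lemma~\ref{lem:taylor} and the bound on the volume of $\Omega\setminus\Omega_h$ give $\int_\Omega|\vec w-\vec u_\varepsilon|^2dV\to0$. By Lemma~\ref{lem:envelope}(i), the surface integral in $N_\varepsilon^2$ is at most $C(Z^2+\ell_b)$. Thus $N_\varepsilon\to0$, which contradicts $\varepsilon_1>0$.
\end{proof}

It remains to verify the hypothesis of the theorem.

\begin{proposition}
Condition \eqref{eq:edge} holds with $k_0=\nu$ and a suitable $m_0$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\We>2$ and $L>2\pi$;
\item $\gamma=0$ and $L<2\pi$.
\end{enumerate}
In particular, a Hagen--Poiseuille jet with $\We>2$ carries steady waves of every wavelength exceeding its circumference which are orbitally stable in the sense of Theorem~\ref{thm:waves}.
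\end{proposition}

\begin{proof}
We regard $\D(\nu)$ as a quadratic polynomial in $U_1$. In case (i) it is positive at $U_1=0$ and, by \eqref{eq:HPframe}, negative at $U_1=2\sigma/\gamma$. It therefore has a simple root in between, at which $0<U_1^2<\sigma/2$. At this root, \eqref{eq:mubound} gives
\[
\D(0)=\D(0)-\D(\nu)\ge\nu^2(\sigma-U_1^2/4)>0 .
\]
In case (ii) we take $U_1^2=\sigma(\nu^2-1)/\mu(\nu)$. This is a simple root, and $\D(0)=2U_1^2+\sigma>0$. In both cases $\D$ is concave in $k^2$, so $\D(k)<0$ for all $k>\nu$.
\end{proof}

\end{document}
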